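# Pseudo-automorphisms in every dimension with equal dynamical degrees and no invariant geometric structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge 3$ we give explicit birational maps of $\mathbb P^n$, defined over $\mathbb Q$, that lift to pseudo-automorphisms and satisfy $\lambda_1=\dots=\lambda_{n-1}>1$. Their iterates preserve no foliation. More strongly, they preserve no non-constant rational geometric structure of any order. The maps also commute with no independent rational map, and they are not conjugate to automorphisms. This answers Guedj's question negatively in every dimension $n\geq3$, and gives a stronger form of non-integrability than the theorem of Bedford, Cantat and Kim already in dimension three.

## 1. Introduction

We work over $\mathbb C$. For a birational map $g$ of $\mathbb P^n$, let $\deg_p(g)$ be the degree of the strict preimage of a general linear subspace of codimension $p$. The dynamical degrees are $\lambda_p(g)=\lim_k\deg_p(g^k)^{1/k}$. A *pseudo-automorphism* is a birational self-map that is an isomorphism in codimension one. An *iterate* of $g$ is a power $g^k$ with $k\geq1$.

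Guedj [Gu] asked whether a map whose dynamical degrees have no unique maximum must preserve a fibration or a foliation.

### Previous results

Bedford, Cantat and Kim [BCK] gave a negative answer in dimension three. They constructed pseudo-automorphisms of blow-ups of $\mathbb P^3$ with $\lambda_1=\lambda_2>1$ that are not conjugate to automorphisms and whose iterates preserve no foliation. Their maps do preserve a hypersurface of $\mathbb P^3$ and a rational volume form. Kaschner, Pérez and Roeder [KPR] gave non-invertible counterexamples on $\mathbb P^2$.

In higher dimension the following is known.

- Pseudo-automorphisms of rational varieties with $\lambda_1>1$ exist in every dimension $n\geq2$ [PZ, Bl, BDK]. Those of [BDK] on blow-ups of $\mathbb P^n$ satisfy $\lambda_1=\lambda_{n-1}$ (see [Be]). For $n\ge4$ this does not decide whether the maximum is unique.
- Kuznetsova [Ku1] proved that certain of Blanc's threefold examples are not conjugate to automorphisms. In [Ku2] she obtains such examples in higher dimension by taking products with the identity.
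- Oguiso [Og] gives birational maps with no invariant fibration on Calabi–Yau manifolds of every dimension $\geq3$. These preserve a volume form up to a constant.

To my knowledge, no birational counterexample to Guedj's question has appeared in dimension $n\ge4$.

The introduction of [BCK] lists three notions of integrability: an invariant foliation, an invariant geometric structure (Malgrange), and an independent commuting map (Veselov). That paper treats the first. We exclude all three.

### Geometric structures

Let $J_\nu$ be the linear algebraic group of $\nu$-jets of invertible germs $(\mathbb C^n,0)\to(\mathbb C^n,0)$. Let $\mathcal R_\nu\to\mathbb P^n$ be the principal $J_\nu$-bundle of $\nu$-jets at $0$ of local biholomorphisms $(\mathbb C^n,0)\to\mathbb P^n$. Birational maps of $\mathbb P^n$ act birationally on $\mathcal R_\nu$ by composition.

Following Gromov [Gr], a *rational geometric structure* is a $J_\nu$-equivariant rational map $\Phi:\mathcal R_\nu\dashrightarrow\Sigma$, where $\Sigma$ is a variety with an algebraic right action of $J_\nu$. A constant $\Phi$ is preserved by every local biholomorphism. Examples of non-constant structures are foliations, non-integrable distributions, webs, vector fields, volume forms, conformal structures, and affine or projective connections. Singularities and poles are allowed.

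### The maps and the theorem

Fix $n\ge3$ and an even integer $\delta\ge8$, and put $N=n+1$. For $0\le i\le n$ set
$$A_i=\sum_{j\ne i}x_j^{\delta},\qquad R_i=\frac{B_i}{A_i},$$
where
$$B_0=x_1x_2^4x_3^{\delta-4},\qquad B_1=x_0x_2^4x_3^{\delta-4},\qquad B_i=x_0^5x_1^{\delta-4}\quad(i\ge2).$$
Let $s_i$ be the birational map of $\mathbb C^N$ that replaces $x_i$ by $x_i+R_i$ and fixes the other coordinates. Let $\tau$ change the sign of $x_0$. These maps are homogeneous of degree one, so
$$F=\tau\circ s_n\circ\cdots\circ s_1\circ s_0$$
induces a birational map $f$ of $\mathbb P^n$.

**Theorem.** *The map $f$ has the following properties.*

1. *It lifts to a pseudo-automorphism of a smooth projective variety $X$, where $X\to\mathbb P^n$ is an isomorphism outside the $n+1$ coordinate points.*
2. *For every $k$ we have $\deg_1(f^k)=\dots=\deg_{n-1}(f^k)$. Moreover*
$$\lambda_1(f)=\dots=\lambda_{n-1}(f)=\rho^{\,n+1}>1,$$
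*where $\rho$ is the largest real root of $\chi(t)=t^{n+1}-\delta(t^n+\dots+t)+1$.*
3. *No iterate of $f$ preserves a hypersurface of $\mathbb P^n$, or a rational distribution of rank between $1$ and $n-1$. In particular, no iterate preserves a non-trivial foliation or fibration.*
4. *Every rational geometric structure preserved by an iterate of $f$ is constant. Every rational function on $\mathcal R_\nu$ preserved by an iterate is constant. For very general $x$ and every $\nu$, the $\nu$-jets at $x$ of the iterates of $f$ are Zariski dense among all invertible $\nu$-jets with source $x$.*
5. *If a dominant rational self-map $g$ of $\mathbb P^n$ commutes with an iterate of $f$, then $g^a=f^b$ for some integers $a\ge1$ and $b$.*
6. *No iterate of $f$ is birationally conjugate to an automorphism of a complete variety. The same holds for the map induced by $f$ on the exceptional divisor of the blow-up of $\{x_0=x_1=0\}$, which is invariant.*

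Since $\rho$ increases with $\delta$, we obtain infinitely many pairwise non-conjugate examples in each dimension. Part 2 is the greatest possible resonance for a birational map with $\lambda_1>1$. Part 4 says that the Malgrange groupoid of $f$, as defined in [CR], consists of all invertible jets. It fails for the maps of [BCK], because of their volume form.

The threefolds of [BCK] are obtained by blowing up points only. Here we also blow up smooth centres of codimension two inside the exceptional divisors.

### Sources of the ideas

The construction is inspired by Blanc's products of de Jonquières involutions that preserve one another's exceptional divisors [Bl], and by the surface maps of [BK1]. From [BCK] we take the use of the conormal class of an invariant foliation. From [BK2, BCK] we take the idea of obstructing regularization on an invariant divisor. Section 6 follows the pattern of É. Cartan's classification of pseudogroups. On surfaces, Cantat and Loray [CL] used the absence of invariant curves to exclude geometric structures.

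## 2. The pseudo-automorphism

We use the following properties of the data.

- $A_i$ is irreducible, even in $x_0$, and defines a smooth hypersurface of $\mathbb P^{n-1}$.
- $B_i$ is a monomial of degree $\delta+1$, not involving $x_i$, whose exponents are all at most $\delta-3$.
- $\tau s_i\tau=s_i^{-1}$ for every $i$. Indeed, $R_0$ does not involve $x_0$, and $R_i$ is odd in $x_0$ for $i\geq1$.

A birational map $\phi$ acts on valuations of $\mathbb C(x_0,\dots,x_n)$ by $(\phi v)(h)=v(h\circ\phi)$. Let $\mathcal D$ be the set of valuations given by irreducible homogeneous polynomials, and let $z_i\in\mathcal D$ be the one given by $A_i$.

Put $\mathcal A_i=\mathbb C[x_l:l\ne i]$. We define further valuations as the $t$-adic valuations of polynomial rings $\mathcal A_i[y]$:

| valuation | $y$ | $t$ |
|---|---|---|
| $p_i$ | $1/x_i$ | $y$ |
| $q_i$ | $A_ix_i$ | $A_i$ |
| $v_i^{\pm}$ | $x_i\mp R_i$ | $A_i$ |

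Note that $v_i^\pm=s_i^{\pm1}z_i$. Each $v\in\{p_i,q_i,v_i^+,v_i^-\}$ satisfies, for $j\ne i$,
$$v(x_i)=-1,\qquad v(x_j)=0,\qquad v(A_j)=-\delta,\qquad v(R_j)\ge3. \tag{2.1}$$

**Lemma 2.1.** *For $j\neq i$, the map $s_j$ fixes $p_i$, $q_i$ and $v_i^\pm$. The maps $s_i$ and $\tau$ fix $p_i$ and $q_i$, and $\tau v_i^\pm=v_i^\mp$.*

*Proof.* Let $v$ be one of these valuations, with $y,t$ as in the table, and let $j\neq i$. We have $s_j^*x_i=x_i$. By (2.1), $v(s_j^*a-a)\ge3$ for all $a\in\mathcal A_i$. Since $v(A_i)\le1$, it follows that $v(s_j^*A_i)=v(A_i)$ and
$$v(s_j^*R_i-R_i)=v\left(\frac{A_i\,s_j^*B_i-B_i\,s_j^*A_i}{A_i\,s_j^*A_i}\right)\ge1.$$
In every case, therefore, $v(s_j^*t)=1$ and $v(s_j^*y-y)\ge1$. If $Q\in\mathcal A_i[y]$ is prime to $t$, then $v(s_j^*Q-Q)\geq1$, so $v(s_j^*Q)=0$. Hence $s_jv=v$.

The map $s_i$ preserves the degree in $x_i$, so it fixes $p_i$. It sends $A_ix_i$ to $A_ix_i+B_i$, so it fixes $q_i$. Clearly $\tau$ fixes $p_i$, $q_i$ and $z_i$. The last assertion then follows from $\tau s_i\tau=s_i^{-1}$. ∎

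For a sign vector $\epsilon\in\{+,-\}^N$ put
$$\mathcal V_\epsilon=\mathcal D\cup\{v_0^{\epsilon_0},\dots,v_n^{\epsilon_n}\},\qquad \mathcal V=\mathcal V_{(-,\dots,-)}.$$
The map $s_j$ is an automorphism of $\{A_j\ne0\}$, so it permutes $\mathcal D\setminus\{z_j\}$. It sends $v_j^-\mapsto z_j\mapsto v_j^+$. If $\epsilon_j=-$ and $\epsilon'$ is obtained by changing that sign, Lemma 2.1 gives
$$s_j\mathcal V_\epsilon=\mathcal V_{\epsilon'}. \tag{2.2}$$
Also $\tau\mathcal V_\epsilon=\mathcal V_{-\epsilon}$. Thus $F$ permutes $\mathcal V$ and fixes all the $p_i$ and $q_i$.

*Proof of part 1.* Above each coordinate point $o_i$ we make three blow-ups. We describe them in the charts $x_l=1$, for $l\ne i$.

First blow up $o_i$. Near the exceptional divisor $P_i$, the functions $1/x_i$ and $x_j$ ($j\ne i,l$) are coordinates. The valuation of $P_i$ is $p_i$.

Next blow up the smooth variety $P_i\cap\{A_i=0\}$. The exceptional divisor $E_i$ is a $\mathbb P^1$-bundle with fibre coordinate $w=A_ix_i$. Its valuation is $q_i$.

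Finally blow up the section $w=-B_i$ of this bundle. It is well defined across the charts because $A_ix_i+B_i$ is homogeneous. At its generic point it has equations $A_i=w+B_i=0$, and $(w+B_i)/A_i=x_i+R_i$. So the new divisor has valuation $v_i^-$.

Call the resulting smooth projective variety $X$. By restriction to $\mathbb C(\mathbb P^n)$, the valuations in $\mathcal V\cup\{p_i,q_i\}_i$ correspond bijectively to the prime divisors of $X$. Since $f$ permutes them, it is a pseudo-automorphism of $X$. ∎

Let $U\subset X$ be the complement of the strict transforms of all the $P_i$ and $E_i$. We identify $\mathcal V$ with the set of prime divisors of $U$.

## 3. The dynamical degrees

### The action on divisor classes

Let $M_\epsilon$ be the free abelian group on $\mathcal V_\epsilon$ modulo the divisors $\operatorname{div}h=\sum_v v(h)\,v$. Here $h$ runs over the non-zero homogeneous rational functions of all degrees. By unique factorization, the classes $D_i$ of the $v_i^{\epsilon_i}$ form a basis. We use it to identify every $M_\epsilon$ with $M=\mathbb Z^N$.

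Dividing only by functions of degree zero gives
$$\operatorname{Pic}(U)=\mathbb ZL\oplus\bigoplus_i\mathbb ZD_i,\qquad M=\operatorname{Pic}(U)/\mathbb ZL,$$
where $L$ is the class of $\operatorname{div}h$ for any $h$ of degree one. The coefficient of $L$ in the class of a divisor is the degree of its push-forward to $\mathbb P^n$. Since $F$ is homogeneous of degree one, $f^*L=L$.

By (2.1), the divisor of $A_j$ gives the relation $[z_j]+D_j-\delta\sum_{i\ne j}D_i=0$ in $M$. Hence pull-back by $s_j$ in (2.2) acts on $M$ by
$$\sigma_j(D_j)=-D_j+\delta\sum_{i\ne j}D_i,\qquad \sigma_j(D_i)=D_i\quad(i\ne j).$$
Pull-back by $\tau$ is the identity. So $f^*$ acts on $M$ by $C=\sigma_0\sigma_1\cdots\sigma_n$. Put $\lambda=\rho^N$.

**Lemma 3.1.**

(a) *$C$ is diagonalizable over $\mathbb C$. It has simple eigenvalues $\lambda>1$ and $\lambda^{-1}$. Its other eigenvalues have modulus one and are different from $1$.*

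(b) *Suppose $m\in M$ is non-zero and $C^km=m$ for some $k\geq1$. Then $n$ is even, $Cm=-m$, and*
$$m=a\,(1,-\delta-1,1,\dots,-\delta-1,1)\quad\text{for some } a\in\mathbb Z.$$

*Proof.* Let $\pi(D_i)=D_{i+1}$, with indices modulo $N$, and let $S=\pi\sigma_n$. Since $\pi\sigma_j\pi^{-1}=\sigma_{j+1}$, we have $S^N=C$. Also
$$S(D_i)=D_{i+1}\quad(i<n),\qquad S(D_n)=-D_0+\delta(D_1+\dots+D_n).$$
So $S$ is the companion matrix of $\chi$.

The polynomial $\chi$ is reciprocal and $\chi(1)<0$. Hence it has real roots $\rho>1$ and $\rho^{-1}$. For $t=e^{2i\theta}$,
$$(t-1)\chi(t)=2i\,e^{i(n+2)\theta}\big(\sin (n+2)\theta-(\delta+1)\sin n\theta\big).$$
The last factor alternates in sign at the $n$ points $\theta=(j+\frac12)\pi/n$, $0\le j<n$. This gives $n-1$ distinct roots of $\chi$ on the unit circle. We have found all the roots, and they are simple.

Suppose that a root $\zeta$ of $\chi$ is a root of unity. Then $(\zeta^{N}+1)/\delta=\zeta+\dots+\zeta^n$ is an algebraic integer whose conjugates all have modulus at most $2/\delta<1$. So it is zero. Thus $\zeta^{N}=-1$ and $\zeta^n=1$, which means that $\zeta=-1$ and $n$ is even. In that case the vector displayed in (b) spans the $(-1)$-eigenspace of $S$, and $N$ is odd. Both assertions follow. ∎

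### Proof of part 2

Since $f$ is a pseudo-automorphism of $X$, we have $(f^k)^*=(f^*)^k$ on $\operatorname{Pic}(X)$. So $\lambda_1(f)$ is the spectral radius of $f^*$. The components of $X\setminus U$ are fixed, and so is $L\in\operatorname{Pic}(U)$. Lemma 3.1 therefore gives $\lambda_1(f)=\lambda$.

Let $g$ be any word in the $s_i^{\pm1}$ and $\tau$. Choose a smooth projective variety $Z$ with birational morphisms $\alpha,\beta:Z\to\mathbb P^n$ such that $\beta=g\alpha$ and both factor through the blow-up of $o_0,\dots,o_n$. Let $H_\alpha$ be the pull-back of the hyperplane class. Let $P_{\alpha,j}$ be the scheme-theoretic fibre $\alpha^{-1}(o_j)$, a Cartier divisor. Use the same notation for $\beta$. We claim that
$$H_\alpha-\sum_jP_{\alpha,j}\ \sim\ H_\beta-\sum_jP_{\beta,j}. \tag{3.1}$$

This property does not depend on $Z$, and it is stable under composition and inversion. It is clear for $\tau$.

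Take $g=s_i$. The linear projection from $o_i$ is unchanged by $s_i$, so $H_\alpha-P_{\alpha,i}\sim H_\beta-P_{\beta,i}$. For $j\ne i$ we have $A_i(o_j)\ne0$ and $B_i(o_j)=0$. Thus $s_i$ is an automorphism of the neighbourhood $\{A_i\neq0\}$ of $o_j$, and it fixes $o_j$. Hence $P_{\alpha,j}=P_{\beta,j}$. This proves (3.1).

Now $H_\alpha\cdot P_{\alpha,j}=0$ and $H_\beta\cdot P_{\beta,j}=0$. For $1\le p\le n-2$, intersect (3.1) with $H_\beta^{\,p}H_\alpha^{\,n-1-p}$. All the exceptional terms vanish, and we get
$$\deg_p(g)=H_\beta^{\,p}H_\alpha^{\,n-p}=H_\beta^{\,p+1}H_\alpha^{\,n-p-1}=\deg_{p+1}(g).$$
Taking $g=f^k$ completes the proof. ∎

## 4. A degree bound

Let $\omega$ be a non-zero rational $r$-form on $\mathbb C^N$, and let $v\in\mathcal V_\epsilon$ have valuation ring $\mathcal O_v$. Define $v(\omega)$ as the least valuation of the coefficients of $\omega$ in a basis of the free module $\bigwedge^r\Omega_{\mathcal O_v/\mathbb C}$. This is intrinsic, so $(\phi v)(\omega)=v(\phi^*\omega)$.

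**Lemma 4.1.** *Let $\omega=\sum_I Q_I\,dx_I$ be a non-zero polynomial $r$-form, and suppose $v_i^-(\omega)\ge-m_i$ for all $i$. Put $c=0$ if $r=0$, and $c=2$ otherwise. Let $e=\max_{i,I}\deg_{x_i}Q_I$. Then*
$$e\le\tfrac43\,(\max_i m_i+c),\qquad \min_i m_i+c\ \ge\ -\tfrac13\,(\max_i m_i+c).$$

*Proof.* We first show that every non-zero polynomial $Q$ satisfies
$$v_i^-(Q)\le\frac2\delta\deg_{x_j}Q-\deg_{x_i}Q\qquad(j\ne i). \tag{4.1}$$
Extend the $A_i$-adic valuation to a valuation $z$ of an algebraic closure of $\operatorname{Frac}\mathcal A_i$. Write $Q=a\prod_\mu(x_i-\alpha_\mu)$ with $a\in\mathcal A_i$. The valuations $z_i$ and $v_i^-$ are the Gauss valuations for the variables $x_i$ and $x_i+R_i$. Therefore
$$z_i(Q)=z(a)+\sum_\mu\min\{0,z(\alpha_\mu)\},\qquad v_i^-(Q)=z(a)+\sum_\mu\min\{0,z(\alpha_\mu+R_i)\}.$$
Since $z(R_i)=-1$, for each $\mu$ at least one of $z(\alpha_\mu)$ and $z(\alpha_\mu+R_i)$ is at most $-1$. Adding the two formulas gives
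$$z_i(Q)+v_i^-(Q)\le2z(a)-\deg_{x_i}Q.$$
Now $z_i(Q)\ge0$ and $\delta\,z(a)\le\deg_{x_j}a\le\deg_{x_j}Q$. This proves (4.1).

At $v_i^-$, a basis of the $1$-forms consists of the $dx_l$ ($l\ne i$) and $dx_i+dR_i$. The partial derivatives of $R_i$ have valuation at least $-2$, and $dx_i+dR_i$ occurs at most once in a wedge product. Hence $v_i^-(Q_I)\ge-m_i-c$ for all $I$.

Let $e_i=\max_I\deg_{x_i}Q_I$. By (4.1) and $\delta\ge8$,
$$m_i+c\ge e_i-e/4\qquad\text{for all } i.$$
Choosing $i$ with $e_i=e$ gives the first inequality. The second follows from it and from $m_i+c\ge-e/4$. ∎

**Proposition 4.2.** *The map $f$ has no finite orbit in $\mathcal V$.*

*Proof.* The sum of a finite orbit is a non-zero effective divisor $\Delta$ whose class in $M$ is fixed by $C$. By Lemma 3.1(a) this class is zero. So $\Delta=\operatorname{div}Q$ for a homogeneous rational function $Q$. Since $\Delta$ is effective, $Q$ is a polynomial with $v_i^-(Q)\ge0$ for all $i$. Lemma 4.1 shows that $Q$ is constant, a contradiction. ∎

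In particular, no iterate of $f$ preserves a hypersurface of $\mathbb P^n$.

## 5. No invariant distribution

We complete the proof of part 3. Suppose that $f^k$ preserves a rational distribution $\mathcal E$ of codimension $r$, where $1\le r\le n-1$. Integrability is not assumed.

Take a decomposable rational $r$-form with kernel $\mathcal E$ and pull it back to $\mathbb C^N$. Rescale it to a form $\omega$ whose coefficients are coprime homogeneous polynomials of the same degree. Then $(F^k)^*\omega=h\omega$ for a homogeneous rational function $h$.

Put $m_i=-v_i^-(\omega)$. The divisor $\sum_{v\in\mathcal V}v(\omega)\,v$ has class $-m$ in $M$. Hence $C^km=m$.

**Step 1: $m=0$.** Otherwise $m$ has the form given in Lemma 3.1(b). Replacing $\mathcal E$ by $f^*\mathcal E$ changes $m$ to $-m$, so we may assume $a\ge1$. Lemma 4.1 then gives
$$-a(\delta+1)+2\ge-\tfrac13(a+2).$$
This says $a(3\delta+2)\le8$, which is false.

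So $\omega$ has order zero along every element of $\mathcal V$. By Lemma 4.1, $e\le8/3$. Thus the coefficients of $\omega$ have degree at most $2$ in each variable.

**Step 2: $\omega$ is invariant under every $s_i$.** The form $\omega'=(s_i^{-1})^*\omega$ has order zero along every element of $s_i\mathcal V$. This set contains $\mathcal D$, by (2.2), so $\omega'$ is polynomial.

We obtain $\omega'$ from $\omega$ by substituting $x_i-R_i$ for $x_i$, and $dx_i-dR_i$ for $dx_i$. Fix $j\ne i$. As rational functions of $x_j$, the function $R_i$ and all its partial derivatives have degree at most $-3$. So every coefficient of $\omega'-\omega$ has degree at most $2-3<0$ in $x_j$. These coefficients are polynomials, so they vanish.

**Step 3: $\omega$ is invariant under $\mathrm{SL}_N$.** The pull-back of $\omega$ by $x_i\mapsto x_i+tR_i$ depends polynomially on $t$. By Step 2 it equals $\omega$ for all integers $t$, hence for all $t$. So the Lie derivative $\mathcal L_{R_i\partial_i}\omega$ vanishes.

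For $j\ne i$ put
$$\eta_j=\frac1{x_j}\,\mathcal L_{x_j\partial_i}\omega=\mathcal L_{\partial_i}\omega+\frac{dx_j}{x_j}\wedge\iota_{\partial_i}\omega .$$
The coefficients of $\eta_j$ are Laurent polynomials with all exponents between $-1$ and $2$. Euler's identity $R_i=\sum_{j\ne i}x_j\partial_jR_i$ gives
$$0=\mathcal L_{R_i\partial_i}\omega=R_i\,\mathcal L_{\partial_i}\omega+dR_i\wedge\iota_{\partial_i}\omega=\sum_{j\ne i}(x_j\partial_jR_i)\,\eta_j .$$
Write $B_i=\prod_{j\neq i} x_j^{b_j}$ and $\eta=\sum_{j\neq i} b_j\eta_j$. We have $x_j\partial_jR_i=R_i\,(b_j-\delta x_j^\delta/A_i)$. Multiplying the last equation by $A_i/R_i$ yields
$$\sum_{j\ne i}x_j^\delta\,(\eta-\delta\eta_j)=0.$$
In the $j$-th summand every monomial has $x_j$-exponent at least $\delta-1$. In the other summands that exponent is at most $2$. So each summand vanishes, that is, $\eta=\delta\eta_j$ for all $j\neq i$.

Since $\sum b_j=\delta+1$, we get $\delta\eta=(\delta+1)\eta$. Hence $\eta=0$, and all the $\eta_j$ vanish. The vector fields $x_j\partial_i$ ($j\ne i$) generate $\mathfrak{sl}_N$, so $\omega$ is $\mathrm{SL}_N$-invariant.

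It follows that $\mathcal E$ is invariant under $\mathrm{PGL}_N$. But the stabilizer of a point of $\mathbb P^n$ acts irreducibly on its tangent space. This contradiction proves part 3. ∎

## 6. No invariant geometric structure

We use the following standard facts about linear algebraic groups (see [PV] for the first three).

- An irreducible variety with a group action and no non-constant invariant rational function has a dense orbit (Rosenlicht).
- The quotient of a linear algebraic group by a reductive subgroup is affine.
- An affine variety with a group action embeds equivariantly as a closed subset of a finite-dimensional representation.
- Levi subgroups exist and are conjugate (Mostow).

**Lemma 6.1.** *Let $\Phi:\mathcal R_\nu\dashrightarrow\Sigma$ be a structure preserved by $f^k$, with $\Sigma$ affine. Then $\Phi$ is regular over all of $\mathbb P^n$.*

*Proof.* Embed $\Sigma$ as a closed subset of a representation of $J_\nu$. Then $\Phi$ is a rational section of the associated vector bundle. This bundle is defined on every smooth $n$-fold and is natural under local isomorphisms.

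The map $f^k$ is a local isomorphism at the generic point of each prime divisor of $U$. So the finite set of elements of $\mathcal V$ along which the section has a pole is $f^k$-invariant. By Proposition 4.2 it is empty. The section therefore has no polar hypersurface in $\mathbb P^n$, and so it is regular. Its values lie in $\Sigma$ by continuity. ∎

In particular, every $f^k$-invariant rational function on $\mathbb P^n$ is constant.

### Proof of part 4

Let $\Phi:\mathcal R_\nu\dashrightarrow\Sigma$ be preserved by $f^k$. We may assume that $\nu\geq1$ and that $\Phi$ is dominant. A $J_\nu$-invariant rational function on $\Sigma$ gives an $f^k$-invariant function on $\mathbb P^n$, so it is constant. By Rosenlicht's theorem we may take $\Sigma=G\backslash J_\nu$ for a closed subgroup $G$. We must show that $G=J_\nu$.

Write $T=T\mathbb P^n$. On every line $\ell$ we have
$$T|_\ell\cong\mathcal O(2)\oplus\mathcal O(1)^{\oplus(n-1)}. \tag{6.1}$$

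**Step 1: the image $G_1$ of $G$ in $J_1=\mathrm{GL}_n$ is all of $\mathrm{GL}_n$.**

The induced structure $\mathcal R_1\dashrightarrow G_1\backslash\mathrm{GL}_n$ is an $f^k$-invariant reduction of the structure group of $T$ to $G_1$ over a Zariski open set. A proper non-zero $G_1$-stable subspace of $\mathbb C^n$ would give an invariant distribution. By part 3, $G_1$ is irreducible, hence reductive. So $G_1\backslash\mathrm{GL}_n$ is affine, and by Lemma 6.1 the reduction extends to all of $\mathbb P^n$.

Choose a $G_1$-equivariant projection of $\mathfrak{gl}_n$ onto $\operatorname{Lie}G_1$. It defines a holomorphic section of $\operatorname{End}(\operatorname{End}T)$. The Fubini–Study metric is Kähler–Einstein, so the induced metric on this bundle has zero mean curvature. By Bochner's theorem [Ko, Ch. III, §1], every holomorphic section of such a bundle on a compact manifold is parallel.

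The holonomy group is $\mathrm U(n)$, which is Zariski dense in $\mathrm{GL}_n$. Therefore $\operatorname{Lie}G_1$ is an ideal of $\mathfrak{gl}_n$. If it is a proper ideal, the identity component $G_1^\circ$ consists of scalars or lies in $\mathrm{SL}_n$.

A line $\ell$ is simply connected, so the structure group of $T|_\ell$ reduces to $G_1^\circ$. Then $T|_\ell$ is a sum of copies of one line bundle, or has degree zero. Both contradict (6.1). So $G_1=\mathrm{GL}_n$.

**Step 2: reduction to order two.**

We may now assume $\nu\ge2$. A Levi subgroup of $G$ is a Levi subgroup of $J_\nu$. After conjugating, we may assume that $G$ contains the linear group $\mathrm{GL}_n$.

We have $\operatorname{Lie}J_\nu=\bigoplus_{j=1}^\nu V_j$, where $V_j$ is the space of vector fields on $\mathbb C^n$ whose coefficients are homogeneous polynomials of degree $j$. The scalars act on the $V_j$ with distinct weights. Hence $\operatorname{Lie}G=\bigoplus_j\mathfrak g_j$, where $\mathfrak g_j\subset V_j$ is a $\mathrm{GL}_n$-submodule.

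By Pieri's rule, $V_j=V_j'\oplus V_j''$ is the sum of two non-isomorphic irreducible modules. Here $V_j'$ consists of the divergence-free fields, and $V_j''$ of the multiples of the Euler field. In coordinates $y_1,\dots,y_n$, and for $j\ge2$, the field
$$[\,y_2^2\partial_1,\ y_1^j\partial_1\,]=j\,y_1^{j-1}y_2^2\,\partial_1$$
lies in neither summand of $V_{j+1}$. So $[V_2,V_j]=V_{j+1}$. If $\mathfrak g_2=V_2$, it follows that $G=J_\nu$.

**Step 3: $\mathfrak g_2=V_2$.**

Otherwise $\mathfrak g_2\subset W$, where $W$ is $V_2'$ or $V_2''$. Then $\Phi$ induces an invariant structure with values in $(\mathrm{GL}_n\ltimes W)\backslash J_2\cong V_2/W$. This variety is affine, so the structure is regular on $\mathbb P^n$.

Sections of $\mathcal R_2/\mathrm{GL}_n$ are torsion-free affine connections. Two such connections differ by a section of $S^2T^*\otimes T$, the bundle associated with $V_2$. Our structure is thus given by local holomorphic connections that agree modulo $W$.

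If $W=V_2'$, the local connections differ by trace-free tensors. They define a holomorphic connection on the canonical bundle of $\mathbb P^n$. This is impossible, since that bundle has non-zero degree on a line.

If $W=V_2''$, they define a holomorphic projective connection on $\mathbb P^n$. Its difference from the standard one is a holomorphic trace-free section $\Pi$ of $S^2T^*\otimes T$. On a line $\ell$, it induces a map $(T\ell)^{\otimes2}=\mathcal O(4)\to T|_\ell$, which vanishes by (6.1). So $\Pi(u,u)=0$ for every tangent vector $u$, and $\Pi=0$.

Thus $f^k$ preserves the standard projective connection, and so it is projective linear. This contradicts $\lambda_1(f)>1$.

We conclude that $G=J_\nu$, so $\Phi$ is constant.

**Step 4: differential invariants and density.**

Let $\psi$ be an $f^k$-invariant rational function on $\mathcal R_\nu$. For a general $\xi\in\mathcal R_\nu$, define a rational function on $J_\nu$ by $\psi_\xi(g)=\psi(\xi g)$.

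Trivialize $\mathcal R_\nu$ over an affine open set and write $\psi$ as a fraction. This gives a finite-dimensional subspace $B\subset\mathbb C[J_\nu]$, stable under left translations, such that a general $\psi_\xi$ is a quotient of two elements of $B$. Then
$$\xi\longmapsto\{(Q_1,Q_2)\in B\oplus B:\ Q_1=\psi_\xi Q_2\}$$
is an $f^k$-invariant geometric structure with values in a Grassmannian. It is therefore constant. So $\psi_\xi$ does not depend on $\xi$, and $\psi$ is constant.

By Amerik and Campana [AC, Théorème 4.1], a dominant rational self-map of a complex variety with no non-constant invariant rational function has a Zariski dense forward orbit at a very general point. Applying this to the action of $f$ on each $\mathcal R_\nu$ gives the density of jets. ∎

## 7. Commuting maps

We prove part 5. Let $g$ be dominant and commute with $f^k$.

**Step 1: $g$ is a pseudo-automorphism of $U$.** Consider the finite field extension defined by $g$. The set of elements of $\mathcal V$, on the target, that ramify in this extension is finite and $f^k$-invariant. By Proposition 4.2 it is empty. By purity of the branch locus and simple connectedness of $\mathbb P^n$, the extension is trivial. So $g$ is birational.

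The sets $\{v\in\mathcal V: g^{\pm1}v\notin\mathcal V\}$ are also finite and $f^k$-invariant, hence empty. So $g$ permutes $\mathcal V$ and acts on $\operatorname{Pic}(U)$.

**Step 2: $g^*L=L$.** Let $\Omega$ be the contraction of $dx_0\wedge\dots\wedge dx_n$ with the Euler field. Each $s_i$ preserves $\Omega$.

If $h$ is homogeneous of degree $-N$, then $h\Omega$ is a rational $n$-form on $\mathbb P^n$. Its order along $v\in\mathcal D$ is $v(h)$. The same formula holds along $v_i^-=s_i^{-1}z_i$, because $s_i^*\Omega=\Omega$. Hence $K_U=-NL$.

Since $g$ preserves $K_U$ and $\operatorname{Pic}(U)$ is torsion-free, $g^*L=L$. Thus $g^*$ acts on $M$, and it commutes with $C^k$.

**Step 3: an invariant cone.** Let $\mathcal C\subset M\otimes\mathbb R$ be the closed convex cone generated by the classes of effective divisors. It is preserved by $C^{\pm1}$ and $(g^*)^{\pm1}$. It contains the $D_i$, so it has non-empty interior.

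An effective divisor of class $m$ has the form $\operatorname{div}Q+\sum m_iv_i^-$, where $Q$ is a polynomial with $v_i^-(Q)\geq-m_i$. By Lemma 4.1, every $m\in\mathcal C$ satisfies
$$\max m_i\geq0,\qquad \min m_i\ge-\tfrac13\max m_i.$$
It follows that $\mathcal C\cap(-\mathcal C)=\{0\}$.

Taking limits of $\lambda^{-j}C^{\pm j}y$ for a general interior point $y$, we find eigenvectors $\theta_\pm\in\mathcal C$ of $C$ with eigenvalues $\lambda^{\pm1}$. We claim that $\theta=\theta_++\theta_-$ is interior to $\mathcal C$.

If not, some non-zero linear form $\mu$ is non-negative on $\mathcal C$ and vanishes at both $\theta_+$ and $\theta_-$. By Lemma 3.1(a), the forms $\mu\circ C^j$ have norms bounded below, and their Cesàro means tend to zero. But they are non-negative on $\mathcal C$, so their values at an interior point are bounded below by a positive constant. This is a contradiction, and the claim follows.

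**Step 4: conclusion.** The eigenvalues $\lambda^{\pm k}$ of $C^k$ are simple. So $g^*\theta_\pm=\gamma_\pm\theta_\pm$ with $\gamma_\pm>0$. Replacing $g$ by $g^{-1}$ if necessary, assume $\gamma_+\gamma_-\le1$.

For each $a\ge0$ choose $b(a)\in\mathbb Z$ with $1\le\gamma_+^a\lambda^{-kb(a)}<\lambda^k$. Then $\gamma_-^a\lambda^{kb(a)}\le1$. The integer matrices $(g^*)^aC^{-kb(a)}$ preserve $\mathcal C$ and send the interior point $\theta$ into a bounded set. Since $\mathcal C$ contains no line, these matrices are bounded, and two of them coincide. Hence some $h=g^af^{-kb}$ with $a\ge1$ acts trivially on $M$.

Let $H\in\operatorname{Pic}(U)$ be the class of a general hyperplane. Then $h^*H=H+cL$ for some integer $c$, so $(h^j)^*H=H+jcL$ for all $j\in\mathbb Z$. Comparing coefficients of $L$ gives $\deg_1(h^j)=1+jc$. This is positive for all $j\in\mathbb Z$, so $c=0$ and $h\in\mathrm{PGL}_N$.

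The centralizer of $f^k$ in $\mathrm{PGL}_N$ is an algebraic group. Its Lie algebra consists of $f^k$-invariant vector fields, so it is zero by part 3. Thus $h$ has finite order. Since $g$ commutes with $f^k$, part 5 follows. ∎

## 8. No regularization

We prove part 6. Let $\Lambda=\{x_0=x_1=0\}\subset\mathbb P^n$. At a general point of $\Lambda$ all the $A_i$ are non-zero and all the $B_i$ vanish. So $f$ fixes that point and is a local isomorphism there.

Its derivative in the normal coordinates $(x_0,x_1)$ is
$$\Theta=\begin{pmatrix}-1&0\\0&1\end{pmatrix}\begin{pmatrix}1&0\\ \varphi&1\end{pmatrix}\begin{pmatrix}1&\varphi\\0&1\end{pmatrix},\qquad \varphi=\frac{x_2^4x_3^{\delta-4}}{x_2^\delta+\dots+x_n^\delta}.$$
We have $\operatorname{tr}\Theta=\varphi^2$ and $\det\Theta=-1$. The ratio $\kappa$ of the eigenvalues satisfies $\kappa+\kappa^{-1}+2=-\varphi^4$, so it is not constant on $\Lambda$.

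The exceptional divisor $\Lambda\times\mathbb P^1$ of the blow-up of $\Lambda$ is therefore invariant, and $f$ acts on it by
$$f_\Lambda(x,y)=(x,\Theta(x)y).$$

Suppose that $f_\Lambda^k$ is conjugate to an automorphism $h$ of a complete variety $Y$. Replace $Y$ by an equivariant resolution of the graph of $Y\dashrightarrow\Lambda$. Then $Y$ is smooth and $Y\to\Lambda$ is an $h$-invariant morphism. Its general fibre is $\mathbb P^1$, on which $h$ acts by $\Theta(x)^k$.

At the two fixed points in a general fibre, $\det Dh=\kappa(x)^{\pm k}$. So $\det Dh$ takes infinitely many values on the fixed locus of $h$. But it is a regular function on that complete algebraic set, so it takes finitely many values. This contradiction proves the assertion about $f_\Lambda$.

Now suppose that $f^k$ is conjugate to an automorphism of a complete variety $Y_0$. The divisorial valuation $v$ of $\Lambda\times\mathbb P^1$ is invariant, and so is its centre on $Y_0$. Blow up this centre, lift the automorphism, and repeat.

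By Zariski's lemma [KM, Lemma 2.45], after finitely many steps the centre is a divisor whose local ring is $\mathcal O_v$. The automorphism restricts to an automorphism of this divisor that is birationally conjugate to $f_\Lambda^k$. We have just shown that this is impossible. This completes the proof of the Theorem. ∎

## References

- [AC] E. Amerik, F. Campana, *Fibrations méromorphes sur certaines variétés à fibré canonique trivial*, Pure Appl. Math. Q. 4 (2008).
- [Be] E. Bedford, *Invertible dynamics on blow-ups of $\mathbb P^k$*, arXiv:1411.0760.
- [BCK] E. Bedford, S. Cantat, K. Kim, *Pseudo-automorphisms with no invariant foliation*, J. Mod. Dyn. 8 (2014), 221–250.
- [BDK] E. Bedford, J. Diller, K. Kim, *Pseudoautomorphisms with invariant elliptic curves*, arXiv:1401.2386.
- [BK1] E. Bedford, K. Kim, *Continuous families of rational surface automorphisms with positive entropy*, Math. Ann. 348 (2010).
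- [BK2] E. Bedford, K. Kim, *Dynamics of (pseudo) automorphisms of 3-space: periodicity versus positive entropy*, arXiv:1101.1614.
- [Bl] J. Blanc, *Dynamical degrees of (pseudo)-automorphisms fixing cubic hypersurfaces*, arXiv:1204.4256.
- [CL] S. Cantat, F. Loray, *Holomorphic dynamics, Painlevé VI equation and character varieties*, arXiv:0711.1579.
- [CR] G. Casale, J. Roques, *Dynamics of rational symplectic mappings and difference Galois theory*, arXiv:0803.3951.
- [Gr] M. Gromov, *Rigid transformations groups*, in Géométrie différentielle (Paris, 1986), Hermann, 1988.
- [Gu] V. Guedj, *Propriétés ergodiques des applications rationnelles*, Panoramas et Synthèses 30, Soc. Math. France, 2010.
- [KPR] S. Kaschner, R. Pérez, R. Roeder, *Examples of rational maps of $\mathbb{CP}^2$ with equal dynamical degrees and no invariant foliation*, Bull. Soc. Math. France 144 (2016), 279–297.
- [Ko] S. Kobayashi, *Differential Geometry of Complex Vector Bundles*, Princeton Univ. Press, 1987.
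- [KM] J. Kollár, S. Mori, *Birational Geometry of Algebraic Varieties*, Cambridge Univ. Press, 1998.
- [Ku1] A. Kuznetsova, *Regularizations of positive entropy pseudo-automorphisms*, arXiv:2201.11689.
- [Ku2] A. Kuznetsova, *Regularization and algebraic stability of birational automorphisms*, arXiv:2610.02536.
- [Og] K. Oguiso, *On algebraic dynamics of birational automorphisms of Calabi–Yau manifolds and the universal Coxeter groups*, arXiv:2609.38906.
- [PZ] F. Perroni, D.-Q. Zhang, *Pseudo-automorphisms of positive entropy on the blowups of products of projective spaces*, arXiv:1111.3546.
- [PV] V. Popov, E. Vinberg, *Invariant theory*, in Algebraic Geometry IV, Encyclopaedia Math. Sci. 55, Springer, 1994.
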